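\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KMW}{\mathbf{K}^{MW}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE Classification and Rigidity of Algebraic Space Forms\\[1ex]
in $\IA^1$-Homotopy Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An algebraic space form is the quotient of an odd-dimensional complex affine
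quadric by a finite group that acts freely and linearly on its real sphere.
We classify these varieties up to $\IA^1$-weak equivalence.  First, we show
that every equivariant homotopy class of maps between two such spheres of the
same dimension is represented by a polynomial map.  We deduce that two
algebraic space forms are $\IA^1$-weakly equivalent exactly when their complex
points are homotopy equivalent.  We then prove that they can be joined by a
chain of smooth morphisms with contractible fibres only if they are
isomorphic.  Thus such morphisms do not generate $\IA^1$-weak equivalence, and
the algebraic analogue of Mazur's stable equivalence theorem fails for smooth
affine threefolds.

Finally, we give examples, including an explicit equivalence between two
quotients of $SL_2$ by groups of order seven, and arbitrarily large sets of
threefolds which share an $\IA^1$-homotopy type but are pairwise not stably
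isomorphic.
\end{abstract}

\tableofcontents

\section{Introduction and motivation} \label{sec:intro}

Every homotopy equivalence of closed manifolds can be explained by vector
bundles.  This is the content of Mazur's stable equivalence theorem
\cite{Mazur}: if $M$ and $N$ are homotopy equivalent, then some vector bundle
over $M$ has total space diffeomorphic to $N\times\IR^k$.  The standard
illustration is Milnor's diffeomorphism between $L(7,1)\times\IR^4$ and
$L(7,2)\times\IR^4$ \cite{Milnor61}.

In the homotopy theory of varieties founded by Morel and Voevodsky \cite{MV},
the basic equivalences are of the same kind.  In increasing order of
generality, they are (see \cite{AD,AO}):
\begin{enumerate}
    \item projections of vector bundles;
    \item torsors under vector bundles;
    \item Zariski or Nisnevich locally trivial bundles with smooth
    $\IA^1$-contractible fibres.
\end{enumerate}
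It is natural to ask whether Mazur's theorem has an algebraic counterpart:
can any two $\IA^1$-weakly equivalent smooth varieties be joined by a chain of
such maps?  When one of the varieties is a point, a question of this type was
raised by Asok and Doran \cite[Question~1.1]{AD}.  Asok and Morel have
proposed that a form of Whitehead torsion should help to measure the gap
between $\IA^1$-weak equivalence and isomorphism \cite{AM}.  In topology, that
gap was first found by classifying lens spaces.  This paper solves the
corresponding classification problem in $\IA^1$-homotopy theory, for all
odd-dimensional spherical space forms, and answers the question above in the
negative.

The phenomenon is already visible in a single formula.

\begin{example}[Two quotients of $SL_2$] \label{ex:first}
    Write $SL_2$ as the quadric $x_1y_1 + x_2y_2 = 1$, and let $\Gm$ act on
    $(x_1,x_2,y_1,y_2)$ with weights $(2,3,-2,-3)$.  The functions
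    \begin{equation} \label{eq:map}
        g = x_2y_1 + x_1^2y_2 ~,\qquad h = x_2^2 - x_1^3
    \end{equation}
    have weights $1$ and $6$.  On the quadric they satisfy
    \begin{equation*}
        x_2 = x_1 g + y_2 h ~,\qquad x_1^2 = x_2 g - y_1 h ~,
    \end{equation*}
    so they have no common zero.  Dividing by $\mu_7\subset\Gm$ gives a
    morphism
    \begin{equation*}
        SL_2/\mu_7 \longrightarrow (\IA^2\setminus 0)/\mu_7 ~.
    \end{equation*}
    The source retracts onto the lens space $L(7,2)$, and the target onto
    $L(7,1)$.  We will see that this morphism is an $\IA^1$-weak equivalence,
    although no chain of maps from the list above joins its source to its
    target.
\end{example}

The general form of these varieties is as follows.  Call a complex
representation $V$ of a finite group $G$ \emph{free} if $G$ acts freely on
$V\setminus 0$, and put
\begin{equation*}
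    Q(V) = \{(x,y)\in V\oplus V^* ~|~ y(x) = 1\} ~.
\end{equation*}
\begin{definition}
    The \emph{algebraic space form} of a free representation $V$ of dimension
    $n\geq 2$ is the smooth affine variety $X_V = Q(V)/G$, of dimension
    $2n-1$.
\end{definition}
It is a complexification of the spherical space form $S(V)/G$, onto which it
deformation retracts.  We will compare $\IA^1$-weak equivalence with the
relation generated by a class of maps which includes the whole of the list
above.
\begin{definition}
    A \emph{contractible fibration} is a smooth surjective morphism of smooth
    varieties whose fibres are contractible in the classical topology.  Two
    smooth varieties are \emph{elementarily equivalent} if they are joined by
    a finite chain of contractible fibrations, each pointing in either
    direction.
\end{definition}

\begin{theorem} \label{th:main}
    Let $X$ and $X'$ be algebraic space forms.
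    \begin{enumerate}
        \item They are $\IA^1$-weakly equivalent if and only if $X(\IC)$ and
        $X'(\IC)$ are homotopy equivalent.
        \item They are elementarily equivalent if and only if they are
        isomorphic.
    \end{enumerate}
\end{theorem}

The closest earlier results of which we are aware are the $\IA^1$-homotopy
classifications of rational surfaces \cite{AM} and of projectivised rank-two
bundles over the plane \cite{AKW}, and the proof that the Koras--Russell
threefolds of the first kind are $\IA^1$-contractible \cite{DF}.  The first
part of Theorem~\ref{th:main} rests on Morel's theory of the degree and the
Euler class \cite{Morel}.  The second adapts the Reidemeister torsion argument
of Franz and de Rham \cite{Franz,deRham} to cohomology with compact supports.
That argument needs a non-trivial fundamental group, so we make no claim about
the contractible case considered in \cite{AD}, nor about the proper varieties
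considered in \cite{AM}.

Section~\ref{sec:quadric} reviews the affine quadric and proves a criterion
for a family of maps out of it to be an equivalence.  In
Section~\ref{sec:classification} we construct equivariant morphisms of every
possible degree and prove the first part of the theorem.  The second part is
proved in Section~\ref{sec:torsion}, and Section~\ref{sec:examples} contains
examples.

\subsubsection*{Notation}

Varieties are complex, connected and quasi-projective, and topological terms
refer to their complex points unless prefixed by $\IA^1$.  Each representation
$V$ carries an invariant Hermitian metric; $S(V)$ is its unit sphere and
$V_\IR$ the underlying real representation.  We write
$L_V = (V\setminus 0)/G$.  The unramified Milnor--Witt $K$-theory sheaves are
denoted by $\KMW_n$, and the Grothendieck--Witt ring of a field $F$ by
$GW(F)$.

\section{The affine quadric} \label{sec:quadric}

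Fix $n\geq 2$, and let $Q = Q(\IC^n)$.  The projection $(x,y)\mapsto x$ makes
$Q$ a torsor under a vector bundle of rank $n-1$ over $\IA^n\setminus 0$, so
\begin{equation} \label{eq:sphere}
    Q ~\simeq_{\IA^1}~ \IA^n\setminus 0 ~\simeq_{\IA^1}~
    S^{n-1}\wedge\Gm^{\wedge n} ~.
\end{equation}
The projection is $GL_n$-equivariant.  For a free representation $V$ it
therefore descends to a torsor under a vector bundle,
\begin{equation} \label{eq:torsor}
    X_V \longrightarrow L_V ~.
\end{equation}
We identify $S(V)$ with the locus $y = \bar x$ in $Q(V)$, which is an
equivariant deformation retract.  If $W$ also has dimension $n$, the
\emph{degree} of a morphism $Q(V)\to W\setminus 0$ means the topological
degree of its restriction to $S(V)$.

\subsection{Families of maps}

Being an $\IA^1$-weak equivalence is a local condition in the following sense.
Let $f$ be a map of spaces over a smooth scheme $B$, and $U\to B$ a Zariski or
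Nisnevich cover.  If the base change of $f$ to every $U\times_B\cdots\times_B U$
is an $\IA^1$-weak equivalence, then so is $f$.  This is because a space over
$B$ is the homotopy colimit of its pullback to the \v{C}ech nerve \cite{MV}.

We also need Morel's degree theorem with parameters.  Let $\Sigma$ denote the
pointed space \eqref{eq:sphere}.  For a smooth scheme $U$, let
$M(U) = [U_+\wedge\Sigma,\Sigma]$ be the set of maps in the pointed
$\IA^1$-homotopy category.  Its elements are families of self-maps of $\Sigma$
indexed by $U$, and composition makes $M$ a presheaf of monoids.

\begin{theorem}[Morel] \label{th:degree}
    The Nisnevich sheaf associated with $M$ is the multiplicative monoid of
    $\KMW_0$.  For connected $U$, the ring $\KMW_0(U)$ is a subring of
    $GW(\IC(U))$.
\end{theorem}
\begin{proof}
    By \cite[Theorems~6.13 and~6.40]{Morel}, the sheaf is the $n$-fold
    contraction of $\pi^{\IA^1}_{n-1}(\Sigma) = \KMW_n$.  This contraction is
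    the sheaf of endomorphisms of $\KMW_n$, namely $\KMW_0$ acting by
    multiplication \cite[\S5.1]{AWW}, so composition corresponds to the
    product.  The last assertion holds because $\KMW_0$ is unramified
    \cite[Chapter~3]{Morel}.
\end{proof}

Over a point we obtain $GW(\IC) = \IZ$, generated additively by the identity
map.  Morel's degree therefore agrees there with the topological one.

\begin{lemma} \label{lem:families}
    Let $U$ be a smooth variety, and $\phi : U\times Q\to\IA^n\setminus 0$ a
    morphism of degree $\pm1$ on each fibre $\{u\}\times Q$.  Then
    \begin{equation*}
        \Phi : U\times Q\to U\times(\IA^n\setminus 0) ~,\qquad
        (u,q)\mapsto \big(u,\phi(u,q)\big)
    \end{equation*}
    is an $\IA^1$-weak equivalence.
\end{lemma}
\begin{proof}
    Zariski locally on $U$, we can multiply $\phi$ by a map $U\to GL_n$ so
    that it preserves base points.  This changes $\Phi$ by an automorphism of
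    the target and leaves the degree alone.  So we may assume that $\phi$
    defines an element of $M(U)$.  Let $a$ be its image in $\KMW_0(U)$.
    Restricting to a closed point shows that $a$ has rank $\pm1$, so
    $a = \pm1+\epsilon$ with $\epsilon$ of rank zero.

    Put $F = \IC(U)$.  The rank-zero ideal of $GW(F)$ is generated by the
    elements $\langle c\rangle - 1$ with $c\in F^*$.  Since $-1$ is a square,
    the forms $\langle 1,1\rangle$ and $\langle c,c\rangle$ are both
    hyperbolic, and hence
    \begin{equation*}
        (\langle c\rangle - 1)^2 = 2 - 2\langle c\rangle = 0 ~.
    \end{equation*}
    Thus $\epsilon$ is nilpotent, and $a$ is a unit of $\KMW_0(U)$.

    By Theorem~\ref{th:degree}, the class of $\phi$ becomes invertible in
    $M(U')$ for some Nisnevich cover $U'\to U$.  It stays invertible on each
    term of the \v{C}ech nerve.  Over such a term, an inverse class gives an
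    inverse to $\Phi$ in the $\IA^1$-homotopy category.  The lemma follows by
    locality.
\end{proof}

\section{The algebraic space forms} \label{sec:classification}

\subsection{Equivariant morphisms}

Let $V$ and $W$ be free representations of $G$, both of dimension $n\geq2$.
The equivariant maps between their spheres are described by the classical Hopf
theorem for free actions \cite{Olum,tomDieck}.  The group $H^{2n}(G;\IZ)$ is
cyclic of order $|G|$, generated by $c_n(V)$.  Continuous $G$-maps
$S(V)\to S(W)$ are classified up to $G$-homotopy by their degree, and the
degrees which occur are the integers $d$ such that
\begin{equation} \label{eq:degrees}
    c_n(W) = d\,c_n(V) ~.
\end{equation}
In particular, they form one residue class modulo $|G|$.  We show that all of
them occur algebraically.

\begin{theorem} \label{th:hopf}
    For every integer $d$ satisfying \eqref{eq:degrees}, there is a
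    $G$-equivariant morphism $Q(V)\to W\setminus 0$ of degree $d$.
\end{theorem}

Such a morphism is the same thing as a nowhere-vanishing section of the vector
bundle
\begin{equation*}
    \xi = \big(Q(V)\times W\big)/G \longrightarrow X_V ~.
\end{equation*}
We first find one section, and then change its degree.  For the first step we
use two known results.
\begin{enumerate}
    \item
    Let $\eta$ be a vector bundle of rank $n\geq2$ on a smooth variety $Y$ of
    dimension $n$.  The only obstruction to lifting its classifying map
    $Y\to BGL_n$ to $BGL_{n-1}$, in the $\IA^1$-homotopy category, is an Euler
    class in $H^n_{\mathrm{Nis}}\big(Y,\KMW_n(\det\eta)\big)$.  This is the
    obstruction-theoretic half of Morel's splitting theorem, and does not
    require $Y$ to be affine; the higher obstructions vanish because $Y$ has
    Nisnevich cohomological dimension at most $n$.  See
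    \cite[\S8.2]{Morel} and \cite{AFsplit,AFeuler}.
    \item
    If $X$ is smooth and affine, then maps $X\to BGL_r$ in the
    $\IA^1$-homotopy category correspond bijectively to isomorphism classes of
    vector bundles of rank $r$ \cite{AHW}.
\end{enumerate}

\begin{lemma} \label{lem:section}
    The bundle $\xi$ has a nowhere-vanishing section.
\end{lemma}
\begin{proof}
    Although $X_V$ has dimension $2n-1$, the bundle $\xi$ is pulled back along
    \eqref{eq:torsor} from a bundle $\eta$ on $L_V$, which has dimension $n$.
    We claim that
    \begin{equation} \label{eq:vanishing}
        H^n_{\mathrm{Nis}}\big(L_V,\KMW_n(\det\eta)\big) = 0 ~.
    \end{equation}
    By the Rost--Schmid complex \cite[Chapter~5]{Morel}, this group is
    generated by one copy of $GW(\IC)=\IZ$ for each closed point, and the
    residues of twisted symbols on curves give the relations.

    Let $\ell\subset V$ be a line through the origin.  Its stabiliser is
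    cyclic, of order $e$ say, and distinct translates of $\ell\setminus0$ are
    disjoint.  The image of $\ell\setminus 0$ in $L_V$ is therefore a closed
    curve $\Gamma_\ell\cong\Gm$.  It has the coordinate $\tau = z^e$, where
    $z$ is a unitary coordinate on $\ell$.  The twisting line bundle is
    trivial on $\Gamma_\ell$.  Having trivialised it, we see that the symbol
    $[\tau-\tau_0]$ has a generator as its residue at $\tau_0$, and no other
    residue.  Every closed point lies on some $\Gamma_\ell$, so
    \eqref{eq:vanishing} follows.

    Hence the classifying map of $\eta$ lifts to $BGL_{n-1}$, and so does that
    of $\xi$.  As $X_V$ is affine, $\xi\cong\cO\oplus\xi'$ for some vector
    bundle $\xi'$.
\end{proof}

The next construction is in the spirit of the addition of zero loci in Euler
class groups \cite{BS}.

\begin{lemma} \label{lem:adjust}
    If $\xi$ has a nowhere-vanishing section of degree $d$, then it has one of
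    degree $d+k|G|$ for every $k\in\IZ$.
\end{lemma}
\begin{proof}
    Let $s$ be the given section, and split $\xi = \cO s\oplus\xi'$.  Fix a
    line $\ell$, with $e$ and $\tau$ as above.  Let $Z\subset X_V$ be the
    preimage of $\Gamma_\ell$, and $I$ its ideal.  Then $Z$ is smooth of
    codimension $n-1$, and is isomorphic to $\Gm\times\IA^{n-1}$.  All vector
    bundles on $Z$ are trivial \cite{Swan}, so we can choose an isomorphism
    $\xi'^*|_Z\to I/I^2$.  By projectivity it lifts to a map $\xi'^*\to I$,
    that is, to a section $s'$ of $\xi'$ vanishing on $Z$.  Nakayama's lemma
    shows that the zero scheme of $s'$ agrees with $Z$ near $Z$.  It is
    therefore a disjoint union $Z\sqcup Z'$ of closed subschemes.

    Choose a regular function $f$ on $X_V$ which equals $\tau^k$ on $Z$ and
    $1$ on $Z'$.  Then
    \begin{equation*}
        s_k = f s + s'
    \end{equation*}
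    vanishes nowhere.  To find its degree, pull everything back to $S(V)$ and
    consider the homotopy
    \begin{equation*}
        H_t = \big((1-t) + tf\big)s + s' ~,\qquad 0\leq t\leq 1 ~.
    \end{equation*}
    The section $H_0 = s+s'$ has degree $d$, since scaling $s'$ to zero
    creates no zeros.  So $\deg s_k - d$ is, up to a fixed sign, the signed
    number of zeros of $H$ on $S(V)\times[0,1]$.

    There are no zeros over $Z'$.  The preimage of $Z$ in $S(V)$ consists of
    the $|G|/e$ unit circles in the translates of $\ell$.  The section $s'$
    cuts these out transversely, because $S(V)$ is transverse to every line
    through the origin.  On each circle $f = z^{ek}$, so the zeros of $H$ are
    given by
    \begin{equation*}
        t = \tfrac12 ~,\qquad z^{ek} = -1 ~.
    \end{equation*}
    They are non-degenerate, and their signed number is $\varepsilon ek$, with
    a sign $\varepsilon$ which does not depend on $k$.  The group $G$ permutes
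    the circles transitively and preserves the orientations of $S(V)$ and $W$,
    so all circles contribute equally.  Thus $\deg s_k = d\pm k|G|$, with a
    sign independent of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hopf}]
    The degree of the section in Lemma~\ref{lem:section} satisfies
    \eqref{eq:degrees}.  Lemma~\ref{lem:adjust} then reaches every other
    solution.
\end{proof}

\subsection{Classification up to \texorpdfstring{$\IA^1$}{A1}-weak equivalence}

An equivariant morphism of degree $\pm1$ is an $\IA^1$-weak equivalence before
we divide by $G$.  Passing to the quotients requires an argument, since
$Q(V)\to X_V$ is not a Nisnevich cover.  We use the geometric Borel
construction of \cite[\S4.2]{MV}.

\begin{lemma} \label{lem:descent}
    A $G$-equivariant morphism $f : Q(V)\to W\setminus0$ of degree $\pm1$
    induces an $\IA^1$-weak equivalence $X_V\to L_W$.
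\end{lemma}
\begin{proof}
    Put $E_N = V^{\oplus N}\setminus0$, on which $G$ acts freely, and
    $B_N = E_N/G$.  For $Y$ equal to $Q(V)$ or $W\setminus0$, put
    $Y_N = (Y\times E_N)/G$.  This has two projections,
    \begin{equation*}
        Y/G \longleftarrow Y_N \longrightarrow B_N ~.
    \end{equation*}
    Over a Zariski open set $U\subset Y/G$ which trivialises the vector bundle
    $(Y\times V)/G$, the first projection is $U\times(\IA^{nN}\setminus0)\to U$.
    Since $\IA^\infty\setminus0$ is $\IA^1$-contractible, locality shows that
    $\varinjlim Y_N\to Y/G$ is an $\IA^1$-weak equivalence.  Filtered colimits
    preserve $\IA^1$-weak equivalences, so it is enough to prove that each map
    \begin{equation*}
        f_N : Q(V)_N\longrightarrow (W\setminus0)_N
    \end{equation*}
    is one.

    Now use the second projection.  The representations $V$ and $W$ define
    vector bundles on $B_N$.  The source of $f_N$ is the bundle of quadrics
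    built from the first, and the target is the complement of the zero section
    in the second.  Over any Zariski open set $U\subset B_N$ which trivialises
    both bundles, $f_N$ becomes a map
    $U\times Q\to U\times(\IA^n\setminus0)$ over $U$.  On each fibre it is $f$
    up to linear changes of coordinates, and so has degree $\pm1$.
    Lemma~\ref{lem:families} and locality complete the proof.
\end{proof}

We can now prove a more precise form of the first part of
Theorem~\ref{th:main}.

\begin{theorem} \label{th:classification}
    Let $V$ and $W$ be free representations of finite groups $G$ and $H$, of
    dimension at least two.  The following are equivalent:
    \begin{enumerate}
        \item Some morphism $X_V\to X_W$ is an $\IA^1$-weak equivalence.
        \item $X_V$ and $X_W$ are isomorphic in the $\IA^1$-homotopy category.
        \item $X_V(\IC)$ and $X_W(\IC)$ are homotopy equivalent.
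        \item $V$ and $W$ have the same dimension $n$, and
        $\alpha^*c_n(W) = \pm c_n(V)$ for some isomorphism $\alpha:G\to H$.
    \end{enumerate}
    The morphism in (1) can be chosen to induce any $\alpha$ as in (4) on
    fundamental groups.
\end{theorem}
\begin{proof}
    Clearly (1) implies (2), and (2) implies (3) by complex realisation
    \cite{MV}.  A homotopy equivalence as in (3) gives an isomorphism $\alpha$
    of fundamental groups, and lifts to an equivariant homotopy equivalence
    $S(V)\to S(\alpha^*W)$.  Then \eqref{eq:degrees} gives (4).

    Assume (4).  Theorem~\ref{th:hopf} provides an equivariant morphism
    $Q(V)\to\alpha^*W\setminus0$ of degree $\pm1$.  By
    Lemma~\ref{lem:descent}, it induces an $\IA^1$-weak equivalence
    $X_V\to L_W$.  The torsor $X_W\to L_W$ becomes trivial on the affine
    variety $X_V$, so this morphism lifts to $X_W$.  The lift is again an
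    $\IA^1$-weak equivalence, and it induces $\alpha$.
\end{proof}

\section{Contractible fibrations and torsion} \label{sec:torsion}

By Theorem~\ref{th:classification}, no $\IA^1$-homotopy invariant can separate
homotopy equivalent algebraic space forms.  To show that they are nevertheless
not elementarily equivalent, we use the fact that an algebraic structure
singles out a class of finite triangulations.

\subsection{Torsion with compact supports}

A \emph{triangulation} of a variety $A$ will mean a semialgebraic
homeomorphism between $A(\IC)$ and a union of open simplices of a finite
simplicial complex.  Given finitely many semialgebraic subsets of $A(\IC)$,
there is a triangulation in which each is a union of open simplices: apply
\cite[Theorem~9.2.1]{BCR} to a projective closure.

Let $\chi$ be a unitary local system of rank one on $A$, and let $A^j$ be the
union of the open simplices of dimension at most $j$.  The groups
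\begin{equation*}
    C^j(A;\chi) = H^j_c(A^j\setminus A^{j-1};\chi)
\end{equation*}
form a finite complex which computes $H^*_c(A;\chi)$.  There is one basis
vector for each open simplex, well defined up to a scalar of modulus one.

\begin{definition}
    If $H^*_c(A;\chi)=0$, let $T(A,\chi)\in\IR_{>0}$ be the absolute value of
    the torsion of the based acyclic complex $C^*(A;\chi)$.
\end{definition}

We use two standard properties of torsion
\cite[Theorems~3.1 and~5.2]{Milnor66}.  It is multiplicative in short exact
sequences of based acyclic complexes.  Also, suppose a based complex is
filtered so that the $j$th graded piece has based cohomology concentrated in
degree $j$.  Then its torsion is the product of the torsions of the graded
pieces and that of the complex formed by their cohomology groups.  An even
shift of degrees affects neither statement.

\begin{lemma} \label{lem:invariance}
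    The number $T(A,\chi)$ is independent of the triangulation.  If $f:A\to B$
    is a contractible fibration and $\chi$ is a local system on $B$ as above,
    then $T(A,f^*\chi)$ is defined if and only if $T(B,\chi)$ is, and the two
    are equal.
\end{lemma}
\begin{proof}
    Let $r$ be the relative dimension of $f$.  By Poincar\'e duality, each
    fibre has compactly supported cohomology $\IZ$, in degree $2r$.  The trace
    map is therefore an isomorphism $Rf_!\IZ\cong\IZ[-2r]$.  By the projection
    formula,
    \begin{equation} \label{eq:shift}
        Rf_!f^*\chi\cong\chi[-2r] ~,
    \end{equation}
    so the two complexes are acyclic together.

    Suppose first that the triangulations are chosen so that $f^{-1}(\sigma)$
    is a union of open simplices for every open simplex $\sigma$ of $B$.
    Filter $C^*(A;f^*\chi)$ using the closed sets $f^{-1}(B^j)$.  The local
    system is trivial over each $\sigma$, so the $j$th graded piece is
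    \begin{equation*}
        \bigoplus_{\dim\sigma=j} C^*\big(f^{-1}(\sigma);\IZ\big)\otimes\IC ~.
    \end{equation*}
    By base change for $f_!$, each of these integral complexes has cohomology
    $\IZ$, in degree $j+2r$.  Its torsion with respect to an integral
    generator is therefore $\pm1$.  By \eqref{eq:shift}, the complex formed by
    these cohomology groups is $C^*(B;\chi)$ shifted by $2r$, and the integral
    generators give its preferred basis.  Hence $T(A,f^*\chi)=T(B,\chi)$ for
    these triangulations.

    Taking $f$ to be the identity shows that $T$ is unchanged by refinement.
    Any two triangulations have a common refinement in this sense, so $T$ is
    well defined.  For general $f$, we can then choose the triangulation of
    $A$ to satisfy the condition above.
\end{proof}

\begin{lemma} \label{lem:value}
    Let $G$ be cyclic of order $m\geq2$, with a generator $\gamma$ acting on
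    $V$ with eigenvalues $e^{2\pi i a_j/m}$, and let
    $r_ja_j\equiv1 \pmod m$.  If $\chi(\gamma)=\zeta\neq1$, then
    \begin{equation*}
        T(X_V,\chi) = \prod_{j=1}^n |\zeta^{r_j}-1|^{\delta} ~,
    \end{equation*}
    where $\delta=\pm1$ depends only on the sign convention for torsion.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:invariance}, we may replace $X_V$ by $L_V$.  Diagonalise
    the action, and filter $L_V$ by the closed subvarieties
    $(\IC^j\setminus0)/G$.  The $j$th stratum is $(\IC^{j-1}\times\IC^*)/G$, a
    vector bundle over $\IC^*/G\cong\IC^*$.  The monodromy of $\chi$ on this
    base is $\zeta^{\pm r_j}\neq1$.

    Triangulate $\IC^*$ by three open rays and three open sectors.  For
    monodromy $\lambda$, the complex has a single differential, whose
    determinant has modulus $|\lambda-1|$.  So the $j$th stratum is acyclic
    and contributes $|\zeta^{r_j}-1|^\delta$.  Multiplying over the strata
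    gives the formula.
\end{proof}

\subsection{Rigidity}

The remaining ingredient is Franz's independence lemma \cite{Franz}; see also
\cite[\S30]{Cohen}.  It says that if integers $b_r$, indexed by
$r\in(\IZ/m)^*$, satisfy
\begin{equation*}
    \sum_r b_r = 0 ~,\qquad b_r = b_{-r} ~,\qquad
    \prod_r(\zeta^r-1)^{b_r} = 1
\end{equation*}
for every $m$th root of unity $\zeta\neq1$, then all the $b_r$ vanish.

A surjective submersion with contractible fibres is a homotopy equivalence
\cite{Meigniez}.  A chain of contractible fibrations therefore induces an
isomorphism of fundamental groups, well defined up to conjugation.  The next
result gives the second part of Theorem~\ref{th:main}.

\begin{theorem} \label{th:rigidity}
    Let $V$ and $W$ be free representations of $G$ and $H$, of dimension at
    least two.  Suppose that $X_V$ and $X_W$ are joined by a chain of
    contractible fibrations, inducing $\alpha:G\to H$.  Then
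    $V_\IR\cong\alpha^*W_\IR$, and $\alpha$ is induced by an isomorphism of
    varieties $X_V\cong X_W$.
\end{theorem}
\begin{proof}
    Use $\alpha$ to identify $H$ with $G$.  The universal covers are homotopy
    equivalent, so $V$ and $W$ have the same dimension.  Let $\gamma\in G$
    have order $m\geq2$.  Replace each variety in the chain by its finite
    \'etale cover with fundamental group $\langle\gamma\rangle$.  The maps
    lift by base change, giving a chain of contractible fibrations between
    $Q(V)/\langle\gamma\rangle$ and $Q(W)/\langle\gamma\rangle$.

    Let $r_j$ and $r'_j$ be the residues which Lemma~\ref{lem:value} attaches
    to the actions of $\gamma$ on $V$ and $W$.  Together with
    Lemma~\ref{lem:invariance}, that lemma gives
    \begin{equation*}
        \prod_j(\zeta^{r_j}-1)(\zeta^{-r_j}-1)
        = \prod_j(\zeta^{r'_j}-1)(\zeta^{-r'_j}-1)
    \end{equation*}
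    for every $m$th root of unity $\zeta\neq1$.  By Franz's lemma, the
    multisets $\{\pm r_j\}$ and $\{\pm r'_j\}$ coincide.  Inverting modulo
    $m$, we find that $\gamma$ has the same eigenvalues on $V\oplus V^*$ as on
    $W\oplus W^*$.

    Since $\gamma$ was arbitrary, $V_\IR$ and $W_\IR$ have the same character,
    and there is an equivariant isometry between them.  Now
    $V\oplus V^*\cong V_\IR\otimes\IC$, and $Q(V)$ is the locus on which the
    complexified quadratic form equals one.  The isometry therefore
    complexifies to an equivariant isomorphism $Q(V)\cong Q(W)$.
\end{proof}

\begin{corollary} \label{cor:bundles}
    If two algebraic space forms carry vector bundles with isomorphic total
    spaces, then they are isomorphic.
\end{corollary}

\begin{remark}
    The invariant $T$ depends only on the semialgebraic structure.  So
    Theorem~\ref{th:rigidity} remains true if semialgebraic homeomorphisms are
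    also allowed as links in the chain.
\end{remark}

\section{Examples and applications} \label{sec:examples}

Write $X(m;a_1,\ldots,a_n)$ for the algebraic space form on which $\mu_m$ acts
with weights $a_j\in(\IZ/m)^*$.  Its top Chern class is $\prod a_j$ times the
$n$th power of a generator of $H^2(\mu_m;\IZ)$, so our two theorems take the
following form.

\begin{corollary} \label{cor:lens}
    The varieties $X(m;a_1,\ldots,a_n)$ and $X(m;b_1,\ldots,b_n)$ are
    $\IA^1$-weakly equivalent if and only if
    \begin{equation*}
        b_1\cdots b_n\equiv\pm k^n a_1\cdots a_n \pmod m
    \end{equation*}
    for some unit $k$.  They are elementarily equivalent if and only if, for
    some unit $k$ and after reordering, $b_j\equiv\pm ka_j$ for every $j$.
\end{corollary}

\begin{example}[An explicit equivalence]
    We return to the map $(g,h)$ of \eqref{eq:map}.  It is an algebraic
    version of the equivariant maps of degree one introduced by Meyerhoff and
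    Petrie \cite{MP}.  On the real sphere $S^3$, the function $h$ vanishes
    transversely along a trefoil knot.  This is parametrised by
    $(x_1,x_2)=(z^2,z^3)$, with $z$ running once around a circle centred at
    the origin.  Along the knot,
    \begin{equation*}
        g = z^3y_1+z^4y_2 = z\,(x_1y_1+x_2y_2) = z ~.
    \end{equation*}
    So exactly one point of $S^3$ maps to the ray $\{h=0,\ g>0\}$, and it does
    so transversely.  The degree is therefore $\pm1$.  By
    Lemma~\ref{lem:descent}, the formula induces an $\IA^1$-weak equivalence
    of quotients for every $m$ prime to $6$, and hence
    \begin{equation*}
        X(m;2,3)\simeq_{\IA^1}X(m;1,6) ~.
    \end{equation*}

    For $m=7$, these threefolds are isomorphic to $X(7;1,2)$ and $X(7;1,1)$
    respectively.  By Corollary~\ref{cor:lens} they are not elementarily
    equivalent, which proves the claims of Example~\ref{ex:first}.  In
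    particular, no vector bundle over one has the same total space as a vector
    bundle over the other.

    The obstruction cannot be seen in the smooth topology of their cylinders
    either.  The two threefolds are diffeomorphic to $L(7,2)\times\IR^3$ and
    $L(7,1)\times\IR^3$, so their products with $\IA^1$ are diffeomorphic by
    Milnor's result \cite{Milnor61}.
\end{example}

\begin{example}[Many threefolds in one $\IA^1$-homotopy type]
    Let $p\equiv3\pmod4$ be prime.  Every unit modulo $p$ is a square up to
    sign, so all the threefolds $X(p;1,k)$ are $\IA^1$-weakly equivalent.
    Their elementary equivalence classes are the orbits of inversion on
    $(\IZ/p)^*/\pm1$.  This group has odd order $(p-1)/2$, so there are
    $(p+1)/4$ classes.  The number of elementary equivalence classes of smooth
    affine threefolds within one $\IA^1$-homotopy type is therefore unbounded.
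\end{example}

\begin{example}[A self-equivalence]
    Let $X=X(5;1,1)$.  Since $2^2\equiv-1\pmod5$,
    Theorem~\ref{th:classification} gives a morphism $X\to X$ which is an
    $\IA^1$-weak equivalence and acts on $\pi_1(X)\cong\IZ/5$ as
    multiplication by $2$.  By Theorem~\ref{th:rigidity}, a chain of
    contractible fibrations from $X$ to itself can only act by $\pm1$.  So
    this equivalence is not a composite of contractible fibrations and their
    inverses, even though its source and target coincide.
\end{example}

\begin{example}[Factorial varieties]
    Let $G$ be the binary icosahedral group, and $V$, $V'$ its two
    two-dimensional irreducible representations.  Both are free and self-dual,
    and an outer automorphism of order two exchanges them.  This automorphism
    acts on $H^4(G;\IZ)\cong\IZ/120$ as multiplication by some $d$ with
    $d^2\equiv1$, and $c_2(V')=d\,c_2(V)$.  Hence
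    \begin{equation*}
        c_6(V\oplus V'\oplus V') = d^2c_2(V)^3 = c_6(V\oplus V\oplus V) ~,
    \end{equation*}
    and the corresponding eleven-dimensional algebraic space forms are
    $\IA^1$-weakly equivalent.  Only one of the two underlying real
    representations is isotypic, so the varieties are not elementarily
    equivalent.  The quadric has trivial Picard group and only constant units,
    and $G$ is perfect, so both varieties are factorial.  Thus the failure of
    Mazur's theorem does not depend on the presence of torsion line bundles.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD}
A.~Asok and B.~Doran, ``On unipotent quotients and some $\IA^1$-contractible
smooth schemes,'' \emph{Int. Math. Res. Pap.} (2007), arXiv:math/0703137.

\bibitem{AFsplit}
A.~Asok and J.~Fasel, ``Splitting vector bundles outside the stable range and
$\IA^1$-homotopy sheaves of punctured affine spaces,'' \emph{J. Amer. Math.
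Soc.} \textbf{28} (2015), arXiv:1209.5631.

\bibitem{AFeuler}
A.~Asok and J.~Fasel, ``Comparing Euler classes,'' \emph{Q. J. Math.}
\textbf{67} (2016).

\bibitem{AHW}
A.~Asok, M.~Hoyois and M.~Wendt, ``Affine representability results in
$\IA^1$-homotopy theory I: vector bundles,'' \emph{Duke Math. J.} \textbf{166}
(2017).

\bibitem{AKW}
A.~Asok, S.~Kebekus and M.~Wendt, ``Comparing $\IA^1$-$h$-cobordism and
$\IA^1$-weak equivalence,'' arXiv:1410.3038.

\bibitem{AM}
A.~Asok and F.~Morel, ``Smooth varieties up to $\IA^1$-homotopy and algebraic
$h$-cobordisms,'' \emph{Adv. Math.} \textbf{227} (2011), arXiv:0810.0324.

\bibitem{AO}
A.~Asok and P.~A.~{\O}stv{\ae}r, ``$\IA^1$-homotopy theory and contractible
varieties: a survey,'' arXiv:1903.07851.

\bibitem{AWW}
A.~Asok, K.~Wickelgren and B.~Williams, ``The simplicial suspension sequence
in $\IA^1$-homotopy,'' \emph{Geom. Topol.} \textbf{21} (2017).

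\bibitem{BS}
S.~M.~Bhatwadekar and R.~Sridharan, ``The Euler class group of a Noetherian
ring,'' \emph{Compositio Math.} \textbf{122} (2000).

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer,
1998.

\bibitem{Cohen}
M.~M.~Cohen, \emph{A Course in Simple-Homotopy Theory}, Springer, 1973.

\bibitem{tomDieck}
T.~tom~Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{DF}
A.~Dubouloz and J.~Fasel, ``Families of $\IA^1$-contractible affine
threefolds,'' \emph{Algebr. Geom.} \textbf{5} (2018).

\bibitem{Franz}
W.~Franz, ``\"Uber die Torsion einer \"Uberdeckung,'' \emph{J. Reine Angew.
Math.} \textbf{173} (1935).

\bibitem{Mazur}
B.~Mazur, ``Stable equivalence of differentiable manifolds,'' \emph{Bull.
Amer. Math. Soc.} \textbf{67} (1961).

\bibitem{Meigniez}
G.~Meigniez, ``Submersions, fibrations and bundles,'' \emph{Trans. Amer. Math.
Soc.} \textbf{354} (2002).

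\bibitem{MP}
A.~Meyerhoff and T.~Petrie, ``Quasi equivalence of $G$ modules,''
\emph{Topology} \textbf{15} (1976).

\bibitem{Milnor61}
J.~Milnor, ``Two complexes which are homeomorphic but combinatorially
distinct,'' \emph{Ann. of Math.} \textbf{74} (1961).

\bibitem{Milnor66}
J.~Milnor, ``Whitehead torsion,'' \emph{Bull. Amer. Math. Soc.} \textbf{72}
(1966).

\bibitem{Morel}
F.~Morel, \emph{$\IA^1$-Algebraic Topology over a Field}, Lecture Notes in
Math.~2052, Springer, 2012.

\bibitem{MV}
F.~Morel and V.~Voevodsky, ``$\IA^1$-homotopy theory of schemes,'' \emph{Publ.
Math. IH\'ES} \textbf{90} (1999).

\bibitem{Olum}
P.~Olum, ``Mappings of manifolds and the notion of degree,'' \emph{Ann. of
Math.} \textbf{58} (1953).

\bibitem{deRham}
G.~de~Rham, ``Reidemeister's torsion invariant and rotations of $S^n$,'' in
\emph{Differential Analysis (Bombay Colloquium)}, Oxford University Press,
1964.

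\bibitem{Swan}
R.~G.~Swan, ``Projective modules over Laurent polynomial rings,'' \emph{Trans.
Amer. Math. Soc.} \textbf{237} (1978).

\end{thebibliography}

\end{document}
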